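\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\F{\mathbb F}
\def\eps{\varepsilon}
\def\cE{\mathcal E}
\def\dist{\operatorname{dist}}

\begin{document}
\title{The optimal time of Arnold diffusion in a pendulum lattice.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

We determine how fast energy can travel through the lattice of pendula with localized coupling introduced by Kaloshin, Levi and Saprykina. On every ring of at least four pendula the shortest time of one step has order $\eps^{-r-1}\log(1/\eps)$; the earlier upper bound was $\eps^{-4r-8}$. On the infinite lattice the new upper bound holds as well, and its exponent is sharp.

\section{The description of the transfer.}

Let $\Gamma$ be either $\Z$ or a ring $\Z/p\Z$ with $p\ge4$. We study the chain of pendula with total energy
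$$
H=\sum_{i\in\Gamma}\Big(\frac{\dot x_i^2}{2}+V(x_i)+\eps\beta(x_{i-1},x_i,x_{i+1},\eps)\Big),\qquad V(x)=-\cos x-1,
$$
that is, the system
\begin{equation}\label{eq:system}
\ddot x_i+\sin x_i=-\eps\sum_{j=i-1}^{i+1}\frac{\partial}{\partial x_i}\beta(x_{j-1},x_j,x_{j+1},\eps),\qquad i\in\Gamma .
\end{equation}
The coupling is that of \cite{KLS}:
$$
\beta(x,\eps)=\eps^r\sum_{n\in\Z^3}\eta\Big(\frac{|x-2\pi n|}{\eps}\Big),\qquad x\in\R^3 .
$$
We assume that $\phi(\xi)=\eta(|\xi|)$ is smooth on $\R^3$, vanishes for $|\xi|\ge1$, and is not identically zero. The exponent $r>-1$ is any real number for which the coupling $\eps\beta$ tends to zero. Put
$$
\mu=\eps^{r+1},\qquad L=\log(1/\mu),\qquad E_i=\frac{\dot x_i^2}{2}+V(x_i).
$$
A triple of consecutive sites, with its term of the coupling, is called a {\it lens}. It acts only when its three pendula are all within $\eps$ of the bottom position $2\pi\Z$.

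\begin{thm}\label{thm:upper}
Fix $h>0$ and $s>0$. There are $C,\eps_0>0$ with the following property. For every $\eps\in(0,\eps_0)$ and every path $(\sigma_j)_{j\in\Z}$ in $\Gamma$, $\sigma_{j+1}=\sigma_j\pm1$, there are a solution of (\ref{eq:system}) with $H=h$ and times $t_j$ such that
$$
|E_{\sigma_j}(t_j)-h|+\sum_{i\ne\sigma_j}|E_i(t_j)|\le\eps^s,\qquad
0<t_{j+1}-t_j\le C\eps^{-r-1}\log(1/\eps).
$$
At each moment at most two pendula have $|E_i|>C\eps^{r+1}$.
\end{thm}

\begin{thm}\label{thm:lower}
Fix $h,\delta,\zeta>0$ and an integer $p\ge4$. There are $c,\eps_0>0$ such that for $\eps\in(0,\eps_0)$ every solution of (\ref{eq:system}) with $-1\le E_i(0)\le h+1$ for all $i$ satisfies
$$
\sup_i|E_i(t)-E_i(0)|\le\delta
$$
in the following ranges of time:
\begin{enumerate}
\item[(a)] $0\le t\le c\,\eps^{-r-1}$, on any $\Gamma$;
\item[(b)] $0\le t\le c\,\eps^{-r-1}\log(1/\eps)$, if $\Gamma=\Z/p\Z$, or if $\Gamma=\Z$ and at each moment at most $p$ pendula have $|E_i|>\eps^\zeta$.
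\end{enumerate}
\end{thm}

Thus on each ring the time in Theorem~\ref{thm:upper} is optimal up to a constant factor. On $\Z$ its exponent is optimal among all solutions. Its logarithm is optimal among solutions that excite a bounded number of pendula at a time, a class which contains those of Theorem~\ref{thm:upper}. We do not decide whether the logarithm can be saved on $\Z$ by exciting an unbounded number of pendula at once.

Diffusion in nearly integrable systems goes back to Arnold \cite{A}. For system (\ref{eq:system}) it was established by Kaloshin, Levi and Saprykina \cite{KLS}, with the proof written out for the ring of four pendula. They assume $r\ge3$ and $\eta>0$ on $[0,1)$. Theorem~1 of their arXiv version gives the accuracy $C\sqrt\eps$ and the time $C\eps^{-4r-8}$, which they note is not sharp. Huang \cite{H} obtained energy transfer on rings for certain analytic couplings. Giuliani and Guardia \cite{GG} treated infinite lattices with suitable couplings, without time estimates. For a fixed perturbation of size $\mu$ of an a priori unstable system, the time $\mu^{-1}\log\mu^{-1}$ is known from Berti, Biasco and Bolle \cite{BBB} and Treschev \cite{Tr}. Those results do not cover the present coupling, whose support shrinks with $\eps$.

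The use of pendula near the separatrix to switch a lens on comes from \cite{KLS}. Our orbits follow chains of collisions with small scatterers, in the spirit of Bolotin \cite{Bo}, and the comparison argument in Section~\ref{sec:fixed} is the usual maximum principle for twist maps. The lower bound uses a hierarchy of resonances modelled on that of Nekhoroshev \cite{Ne}. It needs a steepness property, in the form of isolated critical points on affine subspaces (compare Niederman \cite{Ni}). We derive this property from the Ax--Schanuel theorem of Pila and Tsimerman \cite{PT}.

\subsection{A heuristic description of the relay}

This subsection is not used in the proofs. One passage through a lens moves energy of order $\mu$, so one step needs about $1/\mu$ passages. In \cite{KLS} the giver and the receiver of the energy meet in the same lens. Both are rotating, and they typically reach the bottom within time $\eps$ of each other only once in $1/\eps$ turns. We put them in different lenses and let other pendula carry the energy.

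\paragraph{Stage 1: loading.} Two pendula fall from near the top and meet the giver at the bottom. Their arrival is easy to time, since near the separatrix a tiny change of energy changes the period a lot. At least one of them leaves with energy of order $\mu$.

\paragraph{Stage 2: unloading.} With this energy a turn takes time $L+O(1)$. At the end of the turn the carrier meets the receiver in a second lens, hands over its load, and returns to the top.

\medskip
The two stages take time $O(L)$ together, which gives $L/\mu$ for one step. To go faster, some lenses would have to act much more often. This locks their pendula in resonance, and we shall see that boundedly many locked pendula cannot move their energies by a definite amount.

\section{The proof of Theorem \ref{thm:upper}.}

We first construct an itinerary (Section~\ref{sec:itinerary}) and then realize it by a fixed point argument (Section~\ref{sec:fixed}). The proof uses Lemmas~\ref{lem:lens} and~\ref{lem:timetable}, stated and proved in Sections~\ref{sec:lens} and~\ref{sec:timetable}. Throughout, $c$ and $C$ are positive constants independent of $\eps$ and of the path, and all $o(\cdot)$ terms are uniform as $\eps\to0$.

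For a free pendulum of energy $E\in(-2,0)\cup(0,\infty)$, let $T(E)$ be the time between consecutive passages through the bottom. With $K(m)=\int_0^{\pi/2}(1-m\sin^2\theta)^{-1/2}d\theta$,
\begin{equation}\label{eq:period}
T(E)=\begin{cases}2K(m),& m=1+E/2,\quad E<0,\\ 2\sqrt m\,K(m),& m=2/(E+2),\quad E>0.\end{cases}
\end{equation}
Hence $ET'(E)<0$, and as $E\to0$ we have $T(E)=\log(32/|E|)+o(1)$ and $ET'(E)\to-1$. Let $\cE:(0,\infty)\to(0,\infty)$ be the inverse of $T$ on positive energies. Both $\cE(t)$ and $-\cE'(t)$ are asymptotic to $32e^{-t}$ as $t\to\infty$.

\subsection{Constructing the itinerary}\label{sec:itinerary}

A {\it transfer} from a site $a$ to a site $b$ uses two lenses $A,B$ such that
$$
a\in A\setminus B,\qquad b\in B\setminus A,\qquad \nu:=|A\cap B|\in\{1,2\}.
$$
Take $B=\{a+1,a+2,a+3\}$. For $b=a+3$ take $A=\{a,a+1,a+2\}$, and for $b=a+2$ take $A=\{a-1,a,a+1\}$. These choices work on $\Z$ and on every ring with $p\ge4$, and their mirror images serve for $b=a-3$ and $b=a-2$. Since $1=3-2$, we can replace each step of the path by two transfers. We obtain a two-sided sequence of transfers in which each receiver is the next giver.

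Fix $D\ge5$ with $(D-1)(r+1)>s$, and put $\gamma=T(h)/300$. Later we choose a large constant $\Lambda$ and then a small constant $\omega>0$. A {\it timetable} for a transfer consists of energies $0=e_0<e_1<\dots<e_N=h$, durations $d_1,\dots,d_N$, and positive integers $m_k,n_k$ $(1\le k<N)$ obeying four rules.
\begin{enumerate}
\item {\it The loads are small and account for the increments.} We have $L+\Lambda-1\le d_k\le L+\Lambda+T(h/2)+1$, and
$$
e_k-e_{k-1}\ge c\mu,\qquad |e_k-e_{k-1}-\nu\cE(d_k)|\le\omega\mu .
$$
\item {\it The turns fit together:} $d_{k+1}-d_k=n_kT(e_k)-m_kT(h-e_k)$.
\item {\it The giver and the receiver avoid each other:}
$$
\dist\big(d_k,T(e_{k-1})\Z\big)\ge\gamma\ \ (k>1),\qquad \dist\big(d_k,T(h-e_k)\Z\big)\ge\gamma\ \ (k<N).
$$
\item {\it The pauses are long, but short in total.} The numbers $n_kT(e_k)$ and $m_kT(h-e_k)$ are at least $(D+2)L$, and their sum over all $k$ is at most $CL/\mu$.
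\end{enumerate}
Timetables exist by Lemma~\ref{lem:timetable}. We fix one for each value of $\nu$.

A transfer consists of $N$ {\it cycles}. The $k$th cycle is an {\it event} at $A$, at a time $t^A_k$, followed by an event at $B$, at a time $t^B_k$. In an event the three pendula of the lens pass through the bottom together. We call $a$ the {\it clock} of the events at $A$, and $b$ the clock of the events at $B$. The interval inside a cycle is a {\it short gap}. The interval between consecutive cycles, of the same transfer or not, is a {\it long gap}.

Between two consecutive events in which it takes part, a pendulum rotates freely in the positive direction. We call this motion a {\it flight}. A flight of $n$ turns and duration $t$ has energy $\cE(t/n)$. There are three kinds.
\begin{itemize}
\item {\it Running flights.} Between cycles $k$ and $k+1$ of a transfer, $a$ makes $m_k$ turns and $b$ makes $n_k$ turns. From the last event of a transfer to the first event of the next, $b$ makes $\lceil (D+1)L/T(h)\rceil$ turns.
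\item {\it Loaded flights.} Each pendulum of $A\cap B$ makes one turn in each short gap.
\item {\it Idle flights.} Every other flight has one turn; it contains a long gap. Before its first event and after its last one, if these exist, a pendulum moves along the separatrix. We count these motions as idle flights of energy zero.
\end{itemize}
A pendulum with no events rests at the top. Note that at every event the two pendula other than the clock arrive and leave on loaded or idle flights.

\subsection{A fixed point problem and its solution}\label{sec:fixed}

\paragraph{The unknowns.}
\begin{itemize}
\item Each cycle has an unknown $y_k\in[-\gamma/4,\gamma/4]$, and we set $t^B_k-t^A_k=d_k+y_k$.
\item Each event has an unknown $u$ in the ellipse $\Omega_v$ of Lemma~\ref{lem:lens}, where the clock's coordinate of $u$ is zero. The speeds $v$ are computed from the nominal incoming energies. For the clock this energy is $h-e_{k-1}$ at $A$ and $e_{k-1}$ at $B$; for the other two pendula it is zero. If the event has time $t$, the incoming flight of pendulum $i$ ends at $s_i^-=t+\eps u_i$.
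\item Each event also has three unknowns $\Delta_i\in[-2C_0\mu\eps,2C_0\mu\eps]$, with $C_0$ from Lemma~\ref{lem:lens}. The next flight of pendulum $i$ starts at $s_i^-+\Delta_i$.
\item Each long gap has an unknown $\iota\in[-\mu^{D-1},\mu^{D-1}]$. The length of the gap is fixed by requiring the running flights over it to have total energy $h-\iota$.
\end{itemize}
Between two transfers the last requirement clearly determines the gap. Inside a transfer, let $\tilde e_k$ be the energy of the $k$th running flight of $b$. The requirement becomes
\begin{equation}\label{eq:gap}
n_kT(\tilde e_k)-m_kT(h-\iota-\tilde e_k)=d_{k+1}-d_k+y_{k+1}-y_k+\Delta_a-\Delta_b ,
\end{equation}
where $\Delta_a,\Delta_b$ belong to the clocks of cycle $k$. The left side decreases from $+\infty$ to $-\infty$. So there is a unique solution $\tilde e_k$, continuous in the unknowns.

Put $F_k(e)=n_kT(e)+\big(-m_kT(h-e)\big)$. Both summands decrease, and $F_k'\le-cL$ by rule 4. On the interval where $|F_k(e)-F_k(e_k)|\le\gamma$ we have $h-e\ge c\mu$. Since $m_k\le CL/\mu$, on that interval $\iota$ changes the left side of (\ref{eq:gap}) by $O(L\mu^{D-3})=o(\mu)$. By rule 2, $\tilde e_k$ therefore lies in this interval, and
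$$
F_k(\tilde e_k)-F_k(e_k)=y_{k+1}-y_k+o(\mu).
$$
This has three consequences:
\begin{enumerate}
\item[(i)] $\tilde e_k=e_k+o(1)$;
\item[(ii)] the durations of the two running flights differ from $n_kT(e_k)$ and $m_kT(h-e_k)$ by at most $\gamma/2+o(1)$;
\item[(iii)] $\tilde e_k\ge e_k-o(\mu)$ if $y_{k+1}\le y_k$, and $\tilde e_k\le e_k+o(\mu)$ if $y_{k+1}\ge y_k$.
\end{enumerate}

By (ii) and rule 4, every long gap lasts more than $DL+1$. An idle flight containing $j$ long gaps thus has energy at most $C\mu^{jD}$. At most $6(j+1)$ such flights pass over a given gap. Hence
\begin{equation}\label{eq:idle}
\text{the idle flights over any gap have total energy at most }C\mu^D .
\end{equation}
A loaded flight has energy $\cE(d_k+y_k+O(\eps))\le Ce^{-\Lambda}\mu$, where this $C$ does not depend on $\Lambda$.

\paragraph{The equations.}
At each event we apply Lemma~\ref{lem:lens} to the three incoming flights, and obtain outgoing energies $E_i^+$ and times $s_i^+$. Let $\hat E_i$ be the energy of the next flight of pendulum $i$. To each unknown $z$ we attach a function $G_z$ of the same dimension:
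\begin{align*}
G_{\Delta_i}&=\Delta_i-(s_i^+-s_i^-),\\
G_\iota&=\iota-(\text{total energy of the idle flights over that long gap}),\\
G_u&=\varsigma\,(E_i^+-\hat E_i)_{i\ne\text{clock}},\\
G_{y_k}&=h-(\text{total energy of all flights over that short gap}).
\end{align*}
Here $\varsigma=\pm1$ is the sign in Lemma~\ref{lem:lens}. These functions are continuous in the product topology, since the series in (\ref{eq:idle}) converges uniformly. We claim that, whatever the other unknowns are,
\begin{equation}\label{eq:sign}
z\cdot G_z>0\quad\text{when $z$ lies on the boundary of its range.}
\end{equation}

\paragraph{Proof of (\ref{eq:sign}).}
For $\Delta_i$ this follows from Lemma~\ref{lem:lens}(a), and for $\iota$ from (\ref{eq:idle}). By (i), the incoming speeds are $v+o(1)$. Therefore
$$
G_u=\varsigma\mu\nabla\Psi_v(u)+O(e^{-\Lambda}\mu)+o(\mu),
$$
the gradient being taken in the plane of $\Omega_v$. Lemma~\ref{lem:lens}(b) now gives (\ref{eq:sign}) for $u$, once $\Lambda$ is large.

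For $y_k$, set $\tilde e_0=0$ and $\tilde e_N=h$. Over the short gap, up to errors $o(\mu)$, pendulum $a$ has energy $h-\tilde e_k$ and pendulum $b$ has energy $\tilde e_{k-1}$. So
$$
G_{y_k}=\tilde e_k-\tilde e_{k-1}-\nu\cE(d_k+y_k)+o(\mu).
$$
Let $y_k=\gamma/4$, the largest value allowed. Then (iii) gives $\tilde e_k\ge e_k-o(\mu)$ and $\tilde e_{k-1}\le e_{k-1}+o(\mu)$; for $\tilde e_0$ and $\tilde e_N$ these inequalities are trivial. By rule 1,
$$
G_{y_k}\ge\nu\big(\cE(d_k)-\cE(d_k+\gamma/4)\big)-\omega\mu-o(\mu).
$$
This is positive if $\omega$ is small compared with $e^{-\Lambda}$. For $y_k=-\gamma/4$ all the inequalities are reversed. This proves (\ref{eq:sign}).

\paragraph{The solution.}
The range of each unknown is a compact convex set with $0$ in its interior. Send each $z$ to the radial retraction of $z-G_z$ onto that range. By the Schauder--Tychonoff theorem, the resulting map of the product of the ranges has a fixed point. If some $z-G_z$ were outside the range there, then $z$ would lie on the boundary and $z-G_z=tz$ with $t>1$. This contradicts (\ref{eq:sign}). Hence all $G_z$ vanish.

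At the fixed point the flights over every gap have total energy $h$. At each event, the outgoing motions of Lemma~\ref{lem:lens} start at the same times as the next flights. They have the same energies for the two pendula other than the clock, and hence also for the clock, by conservation of energy. The flights and the lens passages therefore join into a smooth motion with $H=h$.

To see that this motion solves (\ref{eq:system}), we must check that no other lens acts. A loaded or idle pendulum is within $\eps$ of the bottom only within time $O(\eps)$ of its own events. At most two pendula are running at any time, so no lens acts away from the events. During an event, a fourth pendulum near the bottom could only be a running pendulum other than the clock. At an event at $A$ with $k>1$, pendulum $b$ passes the bottom at the times $t_k^B-jT(\tilde e_{k-1})$, $0\le j\le n_{k-1}$. By rule 3 and (ii), these times differ from $t_k^A$ by at least
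$$
\gamma-\gamma/4-\gamma/2-o(1)>\gamma/5 .
$$
The second part of rule 3 does the same for pendulum $a$ at an event at $B$ with $k<N$. In the remaining events there is no such running pendulum.

Finally, let $t_j$ be the middle of the long gap after the transfer that completes the step to $\sigma_j$. Then
$$
|E_{\sigma_j}(t_j)-h|+\sum_{i\ne\sigma_j}|E_i(t_j)|\le2\mu^{D-1}\le\eps^s .
$$
By rule 4 and (ii), each transfer lasts $O(L/\mu)$. Pendula that are not running have energy $O(\mu)$. Theorem~\ref{thm:upper} is proved. \qed

\section{The proof of Theorem \ref{thm:lower}.}\label{sec:lower}

We may assume $\delta\le1/2$. Follow the solution up to the first time $t^*$ at which $\sup_i|E_i(t)-E_i(0)|=\delta$. Until then all energies lie in $[-3/2,h+2]$.

A {\it visit} of a pendulum is a maximal time interval that it spends within $\eps$ of the bottom. During a visit its speed lies between two positive constants, so the visit lasts $O(\eps)$. The coupling force is $O(\mu/\eps)$, so a visit changes the energy by $O(\mu)$. Between visits the pendulum is free, and consecutive visits are $T(E_i)+O(\eps)\ge c$ apart. Therefore
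\begin{equation}\label{eq:lip}
|E_i(t)-E_i(t')|\le C\mu(1+|t-t'|).
\end{equation}
This proves (a).

For (b) we use Lemmas~\ref{lem:resonance} and~\ref{lem:steep} of Sections~\ref{sec:resonance} and~\ref{sec:steep}. Put
$$
\lambda(E)=\log T(E),\qquad f(E)=\frac{T(E)}{T'(E)}=\frac{dE}{d\lambda}.
$$
Then $f\neq0$, and $f(E)\to0$ as $E\to0$. We apply $\lambda$ and $f$ to vectors coordinatewise. For a finite set $Y$ and a vector $E=(E_i)_{i\in Y}$ with nonzero entries, define
\begin{align*}
\mathcal F(E)&=\Big\{Z\subset Y:\ \sum_{i\in Z}f(E_i)=0\Big\},\\
U(E)&=\Big\{g\in\R^Y:\ \sum_{i\in Z}g_i=0\ \text{ for all }Z\in\mathcal F(E)\Big\}.
\end{align*}
The subspace $U(E)$ is defined over $\Q$ and contains $f(E)$. We write $\Pi_U$ for the orthogonal projection onto a subspace $U$.

Suppose that (b) fails. Then there is a sequence of solutions with $\eps\to0$ and $t^*=o(L/\mu)$. After translating each of them, we may assume $|E_0(t^*)-E_0(0)|\ge\delta/2$. Their energies trace curves of diameter at least $\delta/2$ in the compact space $[-3/2,h+2]^\Gamma$, with the metric $\sum_i2^{-\dist(i,0)}|E_i-E_i'|$.

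Let $\mathcal C$ be the set of all subsequential limits of points of these curves. It has more than one point, and each of its points has at most $p$ nonzero coordinates. Let $Y$ be the support of a point of $\mathcal C$ with the largest possible number of nonzero coordinates. Among the points of $\mathcal C$ with support $Y$, choose $E^*$ so that $\mathcal F(E^*_Y)$ has as few members as possible. Put $U=U(E^*_Y)$.

If $E\in\mathcal C$ is close to $E^*$, its support contains $Y$ and so equals $Y$. Likewise $\mathcal F(E_Y)$ is contained in $\mathcal F(E_Y^*)$ and so equals it. In particular $f(E_Y)\in U$.

Pass to a subsequence along which points of the curves converge to $E^*$, and let $\rho'>0$ be small. Each curve far enough along the sequence contains an arc from such a point to the sphere of radius $\rho'$ about $E^*$, lying in the closed ball. On these arcs $E_i\to0$ uniformly for each $i\notin Y$, since all their limit points have support $Y$. By Lemma~\ref{lem:resonance}, the oscillation of $\Pi_U\lambda(E_Y)$ on the arcs tends to zero. A limit of their endpoints is thus a point $E$ with support $Y$, at distance $\rho'$ from $E^*$, such that
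$$
f(E_Y)\in U,\qquad \Pi_U\lambda(E_Y)=\Pi_U\lambda(E_Y^*).
$$
Since $\rho'$ is arbitrarily small, $E^*_Y$ is not an isolated solution of these equations. This contradicts Lemma~\ref{lem:steep}. \qed

\section{The lens Lemma.}\label{sec:lens}

For $u,v\in\R^3$ with all $v_i>0$, let
$$
\Psi_v(u)=\int_\R\phi\big(v_1(\sigma-u_1),v_2(\sigma-u_2),v_3(\sigma-u_3)\big)\,d\sigma .
$$

\begin{lem}\label{lem:lens}
Consider three pendula coupled only by their common lens. Suppose that they approach the bottom in the positive direction along free motions with energies $E_i^-\in[0,2h]$, which would reach it at the times $s_i^-=t+\eps u_i$, $|u_i|\le1$. Put $v_i=\sqrt{2(E_i^-+2)}$. There are constants $C_0,c_0>0$ and a sign $\varsigma$, depending only on $h$ and $\eta$, such that the following holds for small $\eps$.
\begin{enumerate}
\item[(a)] The lens acts only within time $2\eps$ of $t$. The pendula leave in the positive direction along free motions with energies $E_i^+$, which, continued backwards, pass the bottom at times $s_i^+$. These quantities depend continuously on the data, $\sum E_i^+=\sum E_i^-$, and
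$$
|s_i^+-s_i^-|\le C_0\mu\eps,\qquad E_i^+-E_i^-=\mu\,\partial_{u_i}\Psi_v(u)+o(\mu).
$$
\item[(b)] Each plane $\{u_l=0\}$ contains a closed elliptic disk $\Omega_v\subset[-1,1]^3$, centred at $0$, on whose boundary $\varsigma\,u\cdot\nabla\Psi_v(u)\ge c_0|u|$.
\end{enumerate}
\end{lem}

\noindent{\bf Proof.} Write $x_i=\eps\xi_i$ modulo $2\pi$, and write the time as $t+\eps\sigma$. The equations become
$$
\xi_i''=-\eps\sin(\eps\xi_i)-\mu\,\partial_i\phi(\xi).
$$
For $|\sigma|\le2$ the solution is $O(\mu)$-close in $C^1$ to the incoming free motion. That motion is $O(\eps^2)$-close to the line $\xi_i=v_i(\sigma-u_i)$. Since $v_i\ge2$, the pendula are outside the lens at $\sigma=\pm2$. The outgoing free motion is also $O(\mu)$-close to the incoming one, which gives the bound on $s_i^+-s_i^-$. Moreover
$$
E_i^+-E_i^-=-\mu\int_{-2}^{2}\xi_i'\,\partial_i\phi(\xi)\,d\sigma=\mu\,\partial_{u_i}\Psi_v(u)+O\big(\mu(\mu+\eps^2)\big).
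$$
The remaining statements in (a) follow from continuous dependence and conservation of energy.

Since $\phi$ is radial, $\Psi_v(u)=|v|^{-1}\psi\big(\sqrt{Q_v(u)}\big)$, where
$$
\psi(\rho)=\int_\R\eta\big(\sqrt{\rho^2+\sigma^2}\big)\,d\sigma,\qquad Q_v(u)=\min_\sigma\sum_iv_i^2(\sigma-u_i)^2 .
$$
The function $\psi$ vanishes for $\rho\ge1$. It is not identically zero, because otherwise all line integrals of $\phi$ would vanish, and so would its Fourier transform. Choose $\rho\in(0,1)$ with $\psi'(\rho)\ne0$, and let $\varsigma$ be the sign of $\psi'(\rho)$. On the plane $u_l=0$ the quadratic form $Q_v$ satisfies $Q_v(u)\ge2\max_iu_i^2$. Take $\Omega_v=\{Q_v\le\rho^2\}$ in this plane. On its boundary $u\cdot\nabla\Psi_v=\rho\,\psi'(\rho)/|v|$, which proves (b). \qed

\section{The timetable Lemma.}\label{sec:timetable}

\begin{lem}\label{lem:timetable}
Let $D,\Lambda\ge1$, $\omega>0$ and $\nu\in\{1,2\}$. For all small $\mu$ there is a timetable obeying rules 1--4 of Section~\ref{sec:itinerary}, with $c$ and $C$ independent of $\mu$.
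\end{lem}

\noindent{\bf Proof.} We build the half with $e_k\le h/2$ and then reflect it. Decrease $\omega$ so that $\omega\mu\le\frac12\cE(d)$ for all $d$ in the range of rule 1. Any increment within $\omega\mu$ of such a $\nu\cE(d)$ then lies in $[c\mu,C_1\mu]$ for some constant $C_1$.

\paragraph{Resonances.}
For $e\in(0,h/2]$ put
$$
\chi(e)=\frac{T(e)}{T(h-e)},\qquad \theta(e)=\dist(6\chi(e),\Z).
$$
We have $\chi(h/2)=1$ and $c\le-e\chi'(e)\le C$. Define $\rho_j$ for $j\ge6$ by $6\chi(\rho_j)=j$. Then $\rho_j\le Ce^{-cj}$ and $\rho_j-\rho_{j+1}\ge c\rho_j$. If $j$ is an integer nearest to $6\chi(e)$, then
\begin{equation}\label{eq:theta}
T(e)\le Cj,\qquad \theta(e)\ge c\,|e-\rho_j|/\rho_j .
\end{equation}

\paragraph{The inductive step.}
Start with $d_1\in[L+\Lambda,L+\Lambda+T(h))$ at distance at least $2\gamma$ from $T(h)\Z$. Given $e_{k-1}$ and $d_k$, choose $e_k$ within $\omega\mu$ of $e_{k-1}+\nu\cE(d_k)$ and at distance at least $c\mu$ from all the $\rho_j$. This is possible because the $\rho_j$ exceeding a fixed multiple of $\mu$ are spaced at least a constant times $\mu$ apart.

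Now put $P=T(h-e_k)$, $S=T(e_k)\ge P$ and $\theta=\theta(e_k)>0$. For each integer $n$, exactly one number of the form $d_k+nS-mP$, $m\in\Z$, lies in $[L+\Lambda,L+\Lambda+P)$. Call $n$ {\it good} if this number is at distance at least $2\gamma$ from $P\Z\cup S\Z$. For every $n$ that is not good, $d_k+nS$ falls into one of three fixed arcs of length $4\gamma<P/72$ on the circle $\R/P\Z$.

If $\theta\ge1/12$, let $q=1$. Otherwise let $q=6\lceil1/(12\theta)\rceil$. In both cases $qS$, $2qS$ and $3qS$ are at distance at least $P/72$ from $P\Z$. Hence one of any four integers $n,n+q,n+2q,n+3q$ is good.

Let $n_k$ be the first good integer above $(D+3)L/S$, and let $m_k$ and $d_{k+1}$ be the corresponding values. Then rule 2 and the lower bounds in rule 4 hold, and
\begin{equation}\label{eq:wait}
n_kT(e_k)\le CL+C\,T(e_k)/\theta(e_k).
\end{equation}
Rule 3 holds too. Indeed, replacing $T(h-e_{k-1})$ by $T(h-e_k)$ moves the multiples near $d_k$ by only $O(L\mu)$.

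The $e_k$ are $c\mu$-separated from each other and from the $\rho_j$. There are $O(1/\mu)$ of them, and (\ref{eq:theta}) gives
$$
\sum_k\frac{T(e_k)}{\theta(e_k)}\le C\sum_jj\rho_j\sum_k\frac1{|e_k-\rho_j|}\le\frac{CL}{\mu}.
$$
With (\ref{eq:wait}) and rule 2, this yields the upper bound in rule 4.

\paragraph{Landing at $h/2$.}
Let $R$ be a large constant. Stop the induction at the first index $k_0$ with $h/2-e_{k_0}\le R\mu$, before choosing $m_{k_0}$ and $n_{k_0}$. Put
$$
\ell=\nu\cE(d_{k_0}),\qquad J=\lfloor(h/2-e_{k_0})/\ell\rfloor,\qquad\text{so that}\quad R/C_1-2\le J\le C .
$$
Let $e_{k_0+1},\dots,e_{k_0+J}=h/2$ divide $[e_{k_0},h/2]$ into $J$ equal parts. Each increment differs from $\ell$ by at most $\ell/J$, which is less than $\omega\mu/2$ for large $R$.

For $k_0\le k\le k_0+J$ take $m_k=n_k=\lceil(D+3)L/T(h)\rceil$, and define $d_{k+1}$ by rule 2. All the periods involved are $T(h/2)+O(\mu)$, so $d_k=d_{k_0}+O(L\mu)$. Thus rules 1 and 4 persist. Rule 3 persists because $d_{k_0}$ was chosen with the margin $2\gamma$.

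Finally put $N=2(k_0+J)$, and note that $d_{N/2+1}=d_{N/2}$. Complete the timetable by
$$
e_{N-k}=h-e_k,\qquad d_{N+1-k}=d_k,\qquad m_{N-k}=n_k,\qquad n_{N-k}=m_k .
$$
All four rules are invariant under this reflection. \qed

\section{The resonance Lemma.}\label{sec:resonance}

We use the notation of Section~\ref{sec:lower}.

\begin{lem}\label{lem:resonance}
Let $Y\subset\Gamma$ be finite, let $E_i^*\in[-3/2,h+2]\setminus\{0\}$ for $i\in Y$, and put $U=U(E^*)$. There is $\rho>0$ with the following property. Take a sequence of solutions with $\eps\to0$, on time intervals $I$ with $|I|=o(L/\mu)$. Suppose that on $I$:
\begin{itemize}
\item all energies lie in $[-3/2,h+2]$, and at each moment at most $p$ of them exceed $\eps^\zeta$ in absolute value;
\item $|E_i-E_i^*|\le\rho$ for $i\in Y$, and $E_i\to0$ uniformly for each $i\notin Y$.
\end{itemize}
Then the oscillation of $\Pi_U\lambda(E_Y)$ on $I$ tends to zero.
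\end{lem}

\noindent{\bf Proof.} Choose $\rho$ so that on the box $|E_i-E_i^*|\le\rho$ the $E_i$ stay away from $0$ and $-2$, and
\begin{equation}\label{eq:nondeg}
\Big|\sum_{i\in Z}f(E_i)\Big|\ge c\qquad\text{for all }Z\subset Y,\ Z\notin\mathcal F(E^*).
\end{equation}
Choose $M\to\infty$ with $M=o(L)$ and $\mu|I|=o(M)$. Then $e^M=\eps^{-o(1)}$. We consider only the lenses containing a site within distance $p$ of $Y$; let $q$ be their number. Put
$$
b_k=\max(\eps,\mu)^{1/(k+2)},\quad 0\le k\le q,\qquad \lambda_i=\lambda(E_i).
$$

\paragraph{Resonant lenses.}
A {\it hit} of a lens is a nonempty intersection of visits of its three pendula. A lens is {\it resonant} in an interval $J\subset I$ if two of its hits meeting $J$ are at most $M$ apart. Otherwise at most $1+|J|/M$ of its hits meet $J$.

Let $|J|\le b_k/\mu$, and let a lens be resonant in $J$, with two hits a time $\Theta\le M$ apart. Between these hits each of its pendula makes a number $n_i$ of free passages from one visit to the next, with $1\le n_i\le CM$. Each passage takes time at most $M$, so its energy is at least $ce^{-M}$ in absolute value. By (\ref{eq:lip}), $E_i$ varies by $O(b_k)$ on $J$. Hence, throughout $J$,
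\begin{equation}\label{eq:big}
|E_i|\ge ce^{-M},\qquad\text{and $T(E_i)$ and $\lambda_i$ vary by }O(e^Mb_k).
\end{equation}
It follows that $\Theta=n_iT(E_i(t))+O(Me^Mb_k)$ for every $t\in J$. Since $\Theta\ge c$, any two sites $i,j$ of the lens satisfy
\begin{equation}\label{eq:lock}
\lambda_i(t)-\lambda_j(t)=\log(n_j/n_i)+O(Me^Mb_k),\qquad t\in J .
\end{equation}

\paragraph{The induction.}
We prove the following claim for $k=0,\dots,q$. {\it If $|J|\le b_k/\mu$ and at most $k$ lenses are resonant in $J$, then the increment of $\Pi_U\lambda(E_Y)$ over $J$ is $O(b_k/M)$.}

For $k=0$, each $E_i$ with $i\in Y$ changes by $O(\mu(1+|J|/M))=O(b_0/M)$, and the claim follows.

Let $k\ge1$, and let $\mathcal S$ be the set of lenses resonant in $J$. Cut $J$ into at most $2b_k/b_{k-1}$ pieces of length at most $b_{k-1}/\mu$. Call a piece {\it full} if every lens of $\mathcal S$ is resonant in it. Any other piece has at most $k-1$ resonant lenses. By induction, the increments over the other pieces have absolute values summing to $O(b_k/M)$. It therefore suffices to estimate the increment from the start $t'$ of the first full piece to the end $t''$ of the last one. We denote increments over $[t',t'']$ by $\Delta$.

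Join two sites when they belong to a common lens of $\mathcal S$, and let $Z$ be a connected component that meets $Y$. By (\ref{eq:big}) and the hypothesis, $|Z|\le p$. So every lens meeting $Z$ is one of our $q$ lenses.

Add to $\sum_{i\in Z}E_i$ the coupling terms of the lenses contained in $Z$, which are $O(\mu)$. The result changes only during hits of lenses that meet $Z$ without being contained in it, and by $O(\mu)$ in each hit. Those lenses are not in $\mathcal S$. Hence
\begin{equation}\label{eq:cluster}
\sum_{i\in Z}\Delta E_i=O(b_k/M).
\end{equation}

Apply (\ref{eq:lock}), with $b_{k-1}$, at $t'$ and at $t''$. The two fractions obtained for a pair $i,j$ coincide. Indeed, distinct fractions with terms at most $CM$ have logarithms at least $cM^{-2}$ apart, while $\lambda_i-\lambda_j$ varies on $J$ by only $O(e^Mb_k)$. Since $Me^Mb_{k-1}=o(b_k/M)$, there is a number $\Delta_Z$ with
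$$
\Delta\lambda_i=\Delta_Z+o(b_k/M)\qquad\text{for all }i\in Z .
$$
By the mean value theorem, $\Delta E_i=f(\bar E_i)\Delta\lambda_i$ with $\bar E_i$ between $E_i(t')$ and $E_i(t'')$. For $i\in Z\setminus Y$ we have $f(\bar E_i)\to0$.

If $Z\cap Y\notin\mathcal F(E^*)$, then (\ref{eq:nondeg}) and (\ref{eq:cluster}) give $\Delta_Z=O(b_k/M)$. If $Z\cap Y\in\mathcal F(E^*)$, then $\Pi_U$ annihilates the indicator vector of $Z\cap Y$. In both cases $Z$ contributes $O(b_k/M)$ to $\Pi_U\Delta\lambda(E_Y)$. This proves the claim.

For $k=q$ the claim applies to every interval of length at most $b_q/\mu$. Summing over such intervals, we bound the oscillation on $I$ by $C(\mu|I|+b_q)/M$, which tends to zero. \qed

\section{The steepness Lemma.}\label{sec:steep}

\begin{lem}\label{lem:steep}
Let $Y$ be finite, let $U\subset\R^Y$ be a subspace defined over $\Q$, and let $g\in U$. The set of $E\in\big((-2,0)\cup(0,\infty)\big)^Y$ satisfying
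\begin{equation}\label{eq:critical}
f(E)\in U,\qquad \Pi_U\lambda(E)=g
\end{equation}
is discrete.
\end{lem}

We use the following case of \cite[Theorem 1.3]{PT}, in which $j$ is the modular invariant. {\it Let $\tau_1,\dots,\tau_n$ be nonconstant holomorphic germs of one variable with values in the upper half-plane, no two of which are related by an element of $GL_2^+(\Q)$. Then the $4n$ germs $\tau_l,j(\tau_l),j'(\tau_l),j''(\tau_l)$ generate a field of transcendence degree at least $3n+1$ over $\C$.} For $n=1$ this says that the four germs are algebraically independent.

\medskip
\noindent{\bf Proof of the Lemma.} Suppose the set is not discrete. By the curve selection lemma it contains a nonconstant real analytic curve. We regard $E_i$, $T_i=T(E_i)$ and $f_i=f(E_i)$ as analytic germs along this curve.

\paragraph{Modular parameters.}
For each nonconstant $E_i$, write the number $m\in(0,1)$ in (\ref{eq:period}) as $\vartheta_2^4(\tau_i)/\vartheta_3^4(\tau_i)$. Here $\vartheta_2,\vartheta_3$ are the Jacobi theta constants, and $\tau_i$ is an analytic germ on the imaginary axis. Since $2K=\pi\vartheta_3^2$, the period $T_i$ is $\pi\vartheta_3^2(\tau_i)$ or $\pi\vartheta_2^2(\tau_i)$. Thus $E_i$ is a modular function of $\tau_i$, and $T_i^2$ is a modular form of weight two, both for the congruence group of level two.

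Divide these indices into classes $Y_1,\dots,Y_n$, putting two indices together when their $\tau_i$ are related by $GL_2^+(\Q)$. In each class choose a representative $\tau$. Write $j,j',j''$ for the values at $\tau$, put $w=j''/(2j')$, and let a dot denote $d/d\tau$.

For $i$ in the class we have $\tau_i=(a_i\tau+b_i)/(c_i\tau+d_i)$ with rational coefficients. Then
$$
E_i\qquad\text{and}\qquad \frac{T_i^2}{(c_i\tau+d_i)^2\,j'}
$$
are modular functions of $\tau$ for a subgroup of finite index, so they are algebraic over $\C(j)$. Consequently $\dot E_i$ and $z_i:=\dot T_i/T_i-w$ are algebraic over $\C(\tau,j,j')$, and
$$
f_i=\frac{\dot E_i}{w+z_i}.
$$

\paragraph{A dimension count.}
Let $\F$ be the field generated over $\C$ by the $\tau,j,j',j''$ of all the classes and by the $E_i,T_i,\dot E_i,z_i$. Let $\mathcal D$ be the $\F$-vector space of derivations of $\F$ that vanish on $\C$ and on the $\tau$ and $j$ of every class. By the theorem just quoted,
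$$
\dim\mathcal D\ge(3n+1)-2n=n+1 .
$$
A derivation $\partial\in\mathcal D$ is determined by the $2n$ elements $X_l=\partial j'/(2j')$ and $W_l=\partial w$, one pair for each class. For $i\in Y_l$ the preceding paragraph gives
$$
\frac{\partial T_i}{T_i}=X_l,\qquad \partial f_i=-\frac{\dot E_i}{(w+z_i)^2}\,W_l+\kappa_iX_l ,
$$
with $\kappa_i\in\F$ independent of $\partial$. If $E_i$ is constant, then $\partial T_i=\partial f_i=0$.

The first equation in (\ref{eq:critical}) shows that $(\partial f_i)_{i\in Y}\in U\otimes\F$. The second shows that $\prod_iT_i^{k_i}$ is constant for every integer vector $k\in U$. Such vectors span $U$, so $(\partial T_i/T_i)_{i\in Y}$ is orthogonal to $U$. Hence for all $\partial,\tilde\partial\in\mathcal D$,
$$
0=\sum_{i\in Y}\Big(\partial f_i\,\frac{\tilde\partial T_i}{T_i}-\tilde\partial f_i\,\frac{\partial T_i}{T_i}\Big)=\sum_{l=1}^nB_l\,(X_l\tilde W_l-W_l\tilde X_l),
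$$
where
$$
B_l=\sum_{i\in Y_l}\frac{\dot E_i}{(w+z_i)^2}.
$$
A symplectic form on $\F^{2n}$ has no isotropic subspace of dimension $n+1$. So $B_l=0$ for some $l$.

In that class $w$ is transcendental over $\C(\tau,j,j')$. By uniqueness of partial fractions in $w$, there is a nonempty $Z\subset Y_l$ on which the $z_i$ coincide and $\sum_{i\in Z}\dot E_i=0$. Thus along our curve the periods $T_i$, $i\in Z$, vary in constant ratios, while $\sum_{i\in Z}E_i$ is constant.

\paragraph{Excluding the last identity.}
We have found constants $q_i>0$ such that
\begin{equation}\label{eq:identity}
\sum_{i\in Z}\cE_i(q_it)=\text{const}
\end{equation}
for $t$ in an interval. Each $\cE_i$ is either $\cE$ or the inverse $\cE_-$ of $T$ on negative energies. The latter is given by $\cE_-(t)=2m-2$, where $t=2K(m)$. Now $K$ maps $(-\infty,1)$ onto $(0,\infty)$ analytically and with positive derivative. So $\cE_-$ extends analytically to $(0,\infty)$, and (\ref{eq:identity}) holds for all $t>0$.

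As $t\to0$ we have $t^2\cE(t)\to2\pi^2$. On the other hand $t^2\cE_-(t)=8(m-1)K(m)^2\to-\infty$, because
$$
\sqrt{|m|}\,K(m)=\int_0^{\pi/2}\frac{d\theta}{\sqrt{|m|^{-1}+\sin^2\theta}}\to\infty\qquad\text{as }m\to-\infty .
$$
Multiply (\ref{eq:identity}) by $t^2$ and let $t\to0$. The left side tends to $-\infty$ if $\cE_-$ occurs in it, and to a positive number otherwise. The right side tends to zero. This contradiction proves the Lemma. \qed

\end{document}
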